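\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{babel,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cI}{\mathsf I}
\newcommand{\cO}{\mathsf O}
\newcommand{\cM}{\mathsf M}
\newcommand{\cL}{\mathsf L}
\newcommand{\by}{\mathbf y}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}

\begin{document}

\title{A proof of the cavity formula for contagious sets\\ near a discontinuous transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inverse problem for threshold dynamics on random $K$-regular graphs, namely counting the sets of seeds that activate every vertex. We treat all thresholds $2\le\theta\le K-2$, which are those with a discontinuous transition. We prove that, with high probability over the graph, the replica symmetric entropy is exact on an interval of seed densities below the bootstrap percolation threshold. The entropy is given by a one-dimensional integral. The same formula governs the problem with a finite revenue for active vertices and a long time horizon. The interval is not explicit, and we do not determine the minimum density of seeds.
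\end{abstract}

\tableofcontents

\section{Introduction}

In 1979 Chalupa, Leath and Reich solved bootstrap percolation on the Bethe lattice \cite{CLR}. Their solution was later proved to describe random regular graphs \cite{BP,J}. If a vertex needs $\theta$ active neighbours out of $K$, random seeds activate the whole graph above a density $\rho_c$ and fail below it. For $2\le\theta\le K-2$ the transition is discontinuous.

Well chosen seeds succeed below $\rho_c$. Altarelli, Braunstein, Dall'Asta and Zecchina \cite{ABDZ} wrote cavity equations for these rare trajectories. The lecture notes \cite{LLZ} review their replica symmetric (RS) solution, which predicts the exponential number of successful seed sets, and report that it seems valid over a wide range of densities. Guggiola and Semerjian \cite{GS} took the long time limit analytically and included replica symmetry breaking. All these computations are heuristic. In the discontinuous case the numerical evidence is also inconclusive. For $K=4$, $\theta=2$, the iteration in \cite{ABDZ} stopped converging where optimization should set in, and the authors raised the possibility that the RS description fails there.

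Rigorous work has concentrated on the smallest successful set \cite{BWZ,CFKR,FKR} and on large deviations averaged over the graph \cite{AK,TGL,BBDW}. The closest result is that of Angel and Kolesnik \cite{AK}, who found the averaged rate function on Erd\H os--R\'enyi graphs of diverging degree. Such averages give only upper bounds for a typical graph. The RS phase is well understood for some nearest neighbour models, such as hard-core and Potts \cite{CWZ}, but complete activation is a global constraint. To our knowledge, in the discontinuous case the entropy of a typical graph has not been established at any density below $\rho_c$. Here we establish it on an interval, for every $K$ and $\theta$.

The obstacle is that an optimal cascade stays critical while it activates a positive fraction of the vertices. Its correlations therefore have unbounded range, however close the density is to $\rho_c$. We cut this part of the cascade into thin stages, plant it in the graph, and show that a second cascade gains nothing from the planted one. The estimates are uniform in the number of stages.

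We borrow three ideas. Independent marks on half-edges come from Janson and Luczak \cite{JL}. Generating a graph from prescribed messages follows Coja-Oghlan, Cooley, Kang and Skubch \cite{CCKS}. Passing from a planted to a typical graph through concentration goes back to \cite{F,AC}.

\section{Statistical mechanics of contagious sets}

\subsection{The inverse problem and the RS formula}

Fix $2\le\theta\le K-2$ and put $k=K-1$. The graph $G$ is obtained by matching uniformly the $Kn$ half-edges of $n$ vertices, with $Kn$ even. Neighbours are counted with multiplicity. Since $G$ is simple with probability bounded away from zero, statements that hold with high probability (w.h.p.) also hold for the uniform simple graph.

The seeds $S$ are active at time $0$. At each step, every vertex with at least $\theta$ active neighbours becomes active for ever. We call $S$ \emph{contagious} if all vertices become active. Let $\mathcal N(j)$ be the number of contagious sets of size $j$, and let
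\[
Z(\lambda)=\sum_j\mathcal N(j)\lambda^j .
\]

Put $B(q)=\PP(\mathrm{Bin}(k,q)\ge\theta)$, so that $B'(q)=\theta\binom k\theta q^{\theta-1}(1-q)^{k-\theta}$. This function is strictly convex up to $(\theta-1)/(k-1)$ and strictly concave afterwards. There is a unique point $q_c$ in the convex part whose tangent passes through $(1,1)$. Set
\[
\lambda_c=B'(q_c)-1,\qquad \rho_c=\frac{\lambda_c}{1+\lambda_c},\qquad y_c=1-q_c .
\]
Then $\rho_c$ is the percolation threshold. The tangent lies below $B$, which means that
\begin{equation}\label{tangent}
\Psi_c(y):=(1-\rho_c)\bigl(1-B(1-y)\bigr)\le y\quad\text{on }[0,1],\qquad\text{with equality only at $0$ and $y_c$.}
\end{equation}

For $0<\lambda<\lambda_c$ let $q_0\in(0,q_c)$ be the unique solution of $q_0B'(q_0)-B(q_0)=\lambda$. With $w(q)=B'(q)^{-1/(k-1)}$ define
\begin{gather}
\Xi=q_0\,w(q_0)^2+\int_{q_0}^{q_c}w(q)^2\,dq+(1-q_c)\,w(q_c)^2,\notag\\
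\phi(\lambda)=-\frac{K-2}{2}\log\Xi,\qquad \rho(\lambda)=\frac{\lambda\,w(q_0)^K}{\Xi}.\label{formula}
\end{gather}
The function $\phi$ is the Bethe free entropy of the homogeneous cavity solution in the long time limit, the regime analysed in \cite{GS}. Section \ref{static} derives it in the present parametrization. No cavity assumption is used in the proofs.

\begin{theorem}\label{main}
Let $2\le\theta\le K-2$.
\begin{enumerate}
\item[(a)] For every $0<\lambda<\lambda_c$, $\frac1n\log\EE Z(\lambda)\to\phi(\lambda)$.
\item[(b)] There is $\lambda_*<\lambda_c$ such that $\frac1n\log Z(\lambda)\to\phi(\lambda)$ in probability for all $\lambda\in(\lambda_*,\lambda_c)$.
\item[(c)] The function $\rho(\lambda)$ is continuous and strictly increasing, and tends to $\rho_c$ as $\lambda\uparrow\lambda_c$. If $\rho=\rho(\lambda)$ with $\lambda\in(\lambda_*,\lambda_c)$, then in probability
\[
\frac1n\log\mathcal N(\lfloor\rho n\rfloor)\to s(\rho):=\phi(\lambda)-\rho\log\lambda .
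\]
\end{enumerate}
\end{theorem}

The model of \cite{ABDZ,LLZ} has a time horizon $T$, a cost for each seed and a revenue for each active vertex. Up to a constant factor its partition function is
\[
Z_T(\lambda,\epsilon)=\sum_S\lambda^{|S|}\,e^{-\epsilon\,\#\{\text{vertices inactive at time }T\}} .
\]

\begin{corollary}\label{horizon}
For every $\epsilon\in(0,\infty]$ there is $\lambda_*(\epsilon)<\lambda_c$ with the following property. If $\lambda\in(\lambda_*(\epsilon),\lambda_c)$ and $\alpha>0$, there is $T_0$ such that $|\frac1n\log Z_T(\lambda,\epsilon)-\phi(\lambda)|\le\alpha$ w.h.p.\ for every $T\in[T_0,\infty]$.
\end{corollary}

For example, if $K=4$ and $\theta=2$ then $q_c=1/4$, $\rho_c=1/9$, and
\[
\lambda=3q_0^2-4q_0^3,\qquad
\Xi=\frac23+\frac1{6(1-q_0)}+\frac16\log\frac{1-q_0}{3q_0},\qquad \phi=-\log\Xi .
\]
Expanding at $q_0=1/4$, the contagious sets form a fraction $e^{-nI(\rho)+o(n)}$ of all sets of density $\rho$ slightly below $1/9$, where $I(\rho)=\frac{243}{16}(\frac19-\rho)^2+O((\frac19-\rho)^3)$.

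\subsection{Cutting the trajectory into stages}

Put $p=\lambda/(1+\lambda)$ and $\eta=q_c-q_0$. For an integer $m$ let $\delta=\eta/m$. We always fix $\lambda$, then take $m$ large, then $n$ large. Constants $C,c>0$, and those in $O(\cdot)$, depend only on $K$, $\theta$ and a lower bound for $\lambda$. The symbol $\omega\ge\delta$ denotes a quantity that tends to $0$ as $m\to\infty$. It may depend on $\lambda$ and change from line to line.

Along the curve $u=qw(q)$, $b=(1-q)w(q)$, with $q_0\le q\le q_c$, we have
\begin{equation}\label{critical}
\theta\binom k\theta u^{\theta-1}b^{k-\theta}=1 .
\end{equation}
Here $w$ and $b$ decrease and $u$ increases. Let $w_i,u_i,b_i$ be their values at $q_i=q_0+i\delta$, for $0\le i\le m$. Put $a_0=u_0$ and $a_i=u_i-u_{i-1}$, so that $c\delta\le a_i\le C\delta$ for $i\ge1$. Define
\[
r_i=\frac{w_{i+1}-u_i}{b_i}\in(0,1)\quad(i<m),\qquad r_m=1,\qquad g_i=\prod_{j<i}r_j,\qquad y_i^*=\frac{b_i}{w_0g_i}.
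\]
Then $\sum_i|\log r_i|\le C\eta$. With $y^*_{-1}=1$ we have $w_0g_i(y^*_{i-1}-y^*_i)=a_i$.

For a sequence $1=z_{-1}\ge z_0\ge\dots\ge z_{m+1}=0$ write $\Delta z_i=z_{i-1}-z_i$. Define a bijection $z\mapsto\ell$ of such sequences by
\begin{equation}\label{zl}
\Delta\ell_i=\chi\,g_i^2\,\Delta z_i,\qquad
\chi=\Bigl(\sum_jg_j^2\Delta z_j\Bigr)^{-1}=\sum_jg_j^{-2}\Delta\ell_j .
\end{equation}
The relative entropy of the increments is
\begin{equation}\label{KL}
\KL(\Delta\ell\,\|\,\Delta z)=\log\chi+2\sum_i\ell_i\log r_i .
\end{equation}
Let $\ell^*,\chi^*$ correspond to $z_i^*=(y_i^*)^2$, and put $\Xi_m=w_0^2/\chi^*$. Then
\begin{equation}\label{lstar}
\Xi_m\ell_i^*=b_m^2+\sum_{i<j\le m}(a_j^2+2a_jb_j)\qquad(-1\le i\le m).
\end{equation}
Also $\Xi_m=w_0^2+\sum_{i<m}b_i^2(r_i^2-1)=w_0^2+\int_{q_0}^{q_c}(1-q)\,d(w^2)+O(\delta)$. Integrating by parts gives $\Xi_m=\Xi+O(\delta)$.

\section{From cascades to independent variables}

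\subsection{Marks and levels}

We need a slightly more general graph. The half-edges are divided into classes $e$, with an involution $e\mapsto\bar e$. The number of classes is fixed, and their sizes $N_e=N_{\bar e}=Kn\pi_e$ are of order $n$. The matching is uniform among those that join each class $e$ to $\bar e$. The original graph has a single class. We write $\langle x\rangle=\sum_e\pi_ex_e$ and $\|x\|^2=\langle x^2\rangle$.

Let each vertex be a seed independently with probability $p$. We explore the cascade one edge at a time. We pick an unmatched half-edge of an active vertex, the \emph{source}, by a rule that depends only on the seeds and the edges already revealed. We then reveal its partner, which is said to be \emph{hit}. A vertex becomes active when it has $\theta$ hits. Let $L_e$ be the current number of unmatched half-edges of class $e$.

Give the half-edges independent uniform marks $U_h\in(0,1)$. A source of class $\bar e$ is matched to the available half-edge of class $e$ with the largest mark. This mark becomes the \emph{level} $y_e$, whose initial value is $1$. The resulting matching has the right law.

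Given a vector $\by=(y_e)$, call a vertex \emph{ripe} if it is a seed or if at least $\theta$ of its half-edges have marks at or above the levels of their classes. Let $W_e(\by)$ count the half-edges of class $e$ with mark below $y_e$ on vertices that are not ripe. At the current levels the ripe vertices are exactly the active ones. Hence
\begin{equation}\label{WL}
W_e(\by)\le L_e,\qquad\text{with equality for all $e$ when no source is available.}
\end{equation}

The exploration will be observed at \emph{stops} $i=0,\dots,m$, determined by the seeds and the revealed edges. The next lemma lets us choose the product $y_ey_{\bar e}$ at a known price.

\begin{lemma}\label{marks}
Let $\mathcal H$ be an event determined by the seeds and the revealed edges, on which $L_e=N_e\ell_{e,i}$ at stop $i$ for a given array $(\ell_{e,i})$. Let $z_e,\chi_e$ correspond to $\ell_e$ by \eqref{zl}. Let $\mathcal Z$ be the event that, up to the last stop, each $y_ey_{\bar e}$ stays within $o(1)$ of the piecewise linear function of $L_e/N_e$ through the points $(\ell_{e,i},z_{e,i})$. Then
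\[
\PP(\mathcal H)\le\exp\Bigl(\tfrac12\sum_eN_e\KL(\Delta\ell_e\|\Delta z_e)+o(n)\Bigr)\PP(\mathcal H\cap\mathcal Z).
\]
\end{lemma}

\begin{proof}
Given the past, the unmatched marks of class $e$ are independent and uniform on $(0,y_e)$. Suppose $e\ne\bar e$. The $j$th edge between these classes multiplies $y_ey_{\bar e}$ by the maximum of $N_e-j+1$ uniform variables. This factor is independent of the past and of which half-edge is hit. So the successive values of $y_ey_{\bar e}$ are the decreasing order statistics of $N_e$ uniform points. They are independent for different pairs of classes, and independent of $\mathcal H$.

With probability $\exp(-N_e\KL(\Delta\ell_e\|\Delta z_e)-O(m\log n))$, each interval $(z_{e,i},z_{e,i-1})$ contains exactly $N_e\Delta\ell_{e,i}$ points. Given this, the points are uniform in intervals of length at most $C\Delta\ell_{e,i}$. The Dvoretzky--Kiefer--Wolfowitz inequality then gives the required approximation w.h.p.

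If $e=\bar e$, the factors multiplying $y_e^2$ have laws $\mathrm{Beta}(t-\frac12,1)$ for $t=N_e/2,\dots,1$. Their joint density is at least $cn^{-1/2}$ times that of independent $\mathrm{Beta}(t,1)$ variables. The same argument therefore applies with $N_e/2$ points.
\end{proof}

We shall use \eqref{WL} at finitely many times. Round the corresponding level vectors to multiples of $1/n$. This leaves polynomially many possibilities. It changes each $W_e$ by $o(n)$ outside an event of superexponentially small probability, since that is the probability that some interval of length $1/n$ contains $n/\sqrt{\log n}$ marks. By a union bound we may thus treat the level vectors as deterministic. The constraints \eqref{WL} then define an event $\mathcal E$ for the marks and seeds, which are independent from vertex to vertex.

\subsection{The annealed bound}

Let $\by_i=(y_{e,i})_e$ be the levels at stop $i$, and let $W^v$ be the contribution of vertex $v$ to $\sum_eW_e$. Put
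\[
F_v=\EE\prod_ir_i^{W^v(\by_i)} .
\]
Let $\widetilde\PP$ be the product measure with density $\prod_ir_i^{W^v(\by_i)}/F_v$ at each vertex. Suppose that $\sum_eW_e(\by_i)\le Kn\langle\ell_{\cdot,i}\rangle+\omega n$ on $\mathcal E$ for every $i$. As $r_i\le1$,
\[
\PP(\mathcal E)\le e^{\omega n}\prod_ir_i^{-Kn\langle\ell_{\cdot,i}\rangle}\prod_vF_v\;\widetilde\PP(\mathcal E).
\]
The powers of $r_i$ cancel those coming from \eqref{KL} and Lemma \ref{marks}. So each term of the union bound for $\PP(\mathcal H)$ is at most
\begin{equation}\label{master}
\exp\Bigl(\frac{Kn}2\langle\log\chi\rangle+\sum_v\log F_v+\omega n\Bigr)\,\widetilde\PP(\mathcal E).
\end{equation}

To compute $F_v$, put $\hat u_{e,i}=\sum_{j\le i}g_j(y_{e,j-1}-y_{e,j})$ and $\hat b_{e,i}=g_iy_{e,i}$. With $e(h)$ the class of a half-edge $h$, and $\partial v$ the set of half-edges of $v$, let
\[
A_v(u,b)=\sum_{E\subset\partial v,\ |E|<\theta}\ \prod_{h\in E}u_{e(h)}\prod_{h\in\partial v\setminus E}b_{e(h)} .
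\]
Insert the factors $r_i^{W^v(\by_i)}$ one at a time. The $i$th factor matters only if $v$ is not ripe at stop $i$. In that case the earlier factors give weight $g_j$ to a half-edge hit between stops $j-1$ and $j$, and weight $g_i$ to one not yet hit. Therefore
\begin{equation}\label{Fv}
F_v=1+(1-p)\sum_{i<m}\bigl[A_v(\hat u_{\cdot,i},r_i\hat b_{\cdot,i})-A_v(\hat u_{\cdot,i},\hat b_{\cdot,i})\bigr].
\end{equation}

At the homogeneous levels $y_{e,i}=y_i^*$ we have $\hat u_{e,i}=u_i/w_0$ and $\hat b_{e,i}=b_i/w_0$. Call $F^*$ the resulting value of $F_v$. For scalar arguments $\partial_bA_v(u,b)=Kw^k(1-B(q))$, so
\[
(1+\lambda)w_0^KF^*=(1+\lambda)w_0^K+\int_{q_0}^{q_c}(1-B)\,d(w^K)+O(\delta)=\Xi+O(\delta).
\]
The last step is an integration by parts, using
\begin{equation}\label{ends}
w^KB'=w^2,\qquad w_0^k\bigl(\lambda+B(q_0)\bigr)=u_0,\qquad w_m^k\bigl(1-B(q_c)\bigr)=b_m .
\end{equation}
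Since $\chi^*=w_0^2/\Xi_m$, we obtain
\begin{equation}\label{hom}
\log(1+\lambda)+\tfrac K2\log\chi^*+\log F^*=\phi(\lambda)+O(\delta).
\end{equation}

Now take a single class, and place stop $i$ at the time when $2\lfloor Kn\ell_i^*/2\rfloor$ half-edges remain unmatched. Let $Z'\ge Z$ be the sum of $\lambda^{|S|}$ over the seed sets whose exploration reaches stop $m$. On $\mathcal Z$ the levels are $y_i^*+o(1)$. Using $\widetilde\PP(\mathcal E)\le1$ in \eqref{master}, and then \eqref{hom}, we get
\begin{equation}\label{annealed}
\EE Z\le\EE Z'\le e^{n(\phi+\omega)} .
\end{equation}

\section{A static representation of the optimal trajectories}\label{static}

\subsection{Local constraints and cavity equations}

We label half-edges by letters $\cI_j,\cO_j$ $(0\le j\le m)$, $\cM$ and $\cL$. The letters $\cI_j$ and $\cO_j$ are conjugate, while $\cM$ and $\cL$ are self-conjugate. An edge from $\cO_j$ to $\cI_j$ carries an activation produced in stage $j$. An edge $\cM$ joins two vertices of stage $0$ that do not need each other. An edge $\cL$ joins two vertices still inactive after stage $m$.

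A \emph{type} records the $K$ letters of a vertex, in order, and whether it is a seed. The allowed types are as follows.
\begin{itemize}
\item A seed has stage $0$, and all its letters are $\cM$ or $\cO_0$.
\item Any other vertex of stage $0$ has either exactly $\theta$ letters $\cI_0$ or at least $\theta+1$ letters $\cM$. Its other letters are $\cO_0$.
\item A vertex of stage $j\in\{1,\dots,m\}$ has one letter $\cI_j$, $\theta-1$ letters among $\cI_0,\dots,\cI_{j-1}$, and $K-\theta$ letters $\cO_j$.
\item A vertex of stage $\infty$ has fewer than $\theta$ letters among $\cI_0,\dots,\cI_m$. Its other letters are $\cL$.
\end{itemize}
Give the letters weights $H_{\cI_j}=a_j$, $H_{\cO_j}=b_j$, $H_\cM=a_0$ and $H_\cL=b_m$. The weight of a type is the product of the weights of its letters, times $\lambda$ for a seed. Let $\nu$ be the resulting probability law on types. Let $H_\sigma\Gamma_\sigma$ be the total weight of the types with first letter $\sigma$. These weights solve the cavity equations approximately.

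\begin{lemma}\label{cavity}
For every letter, $\Gamma_\sigma=H_{\bar\sigma}(1+O(\delta))$.
\end{lemma}

\begin{proof}
By \eqref{ends}, $\Gamma_\cM=\Gamma_{\cO_0}=u_0$ and $\Gamma_\cL=b_m$. For $j\ge1$, equation \eqref{critical} gives
\[
\Gamma_{\cO_j}=a_j\,\theta\binom k\theta u_{j-1}^{\theta-1}b_j^{k-\theta}=a_j(1+O(\delta)).
\]
Put $V(u,b)=\binom k{\theta-1}u^{\theta-1}b^{K-\theta}$. By \eqref{critical}, $\partial_bV=1$ along the curve. A letter $\cI_j$ belongs to a vertex of stage $j$, of a later finite stage, or of stage $\infty$. These three cases give
\begin{align*}
\Gamma_{\cI_j}&=V(u_j,b_j)+\int_{q_j}^{q_c}\partial_uV\,du+\bigl[b_m-V(u_m,b_m)\bigr]+O(\delta)\\
&=b_m-\int_{q_j}^{q_c}\partial_bV\,db+O(\delta)=b_j+O(\delta).\qedhere
\end{align*}
\end{proof}

By Lemma \ref{cavity} and \eqref{lstar}, the total weight of all types is $\Xi+O(\delta)$. The letter $\sigma$ has frequency
\begin{equation}\label{freq}
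f_\sigma=H_\sigma H_{\bar\sigma}(1+O(\delta))/\Xi .
\end{equation}

\subsection{The planted graph}

To balance conjugate letters exactly, we declare each half-edge with letter $\sigma$ to be \emph{junk}, independently with probability $1-(1-\delta)\min(1,f_{\bar\sigma}/f_\sigma)=O(\delta)$. Junk half-edges form one self-conjugate class. The class of any other half-edge is its letter.

Fix a labelling of the $n$ vertices with these frequencies, up to rounding errors which are also moved to the junk class. Let $\mathcal T$ be the set of labellings obtained from it by permuting the vertices. They all have the same number $n_S$ of seeds. Under the \emph{planted law} $\QQ$, the labelling $\tau$ is uniform in $\mathcal T$, and $G$ is uniform among the matchings that respect its classes.

A uniform matching respects the classes with probability $P_0=\exp(-\frac{Kn}2\Ent(\pi)+o(n))$, where $\Ent$ is the Shannon entropy. Also $|\mathcal T|\ge\exp(n\Ent(\nu)-o(n))$. By \eqref{freq}, with errors $O(\delta\log(1/\delta))+o(1)$,
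\[
\Ent(\nu)+\frac{n_S}n\log\lambda\approx\log\Xi-K\sum_\sigma f_\sigma\log H_\sigma,\qquad
\Ent(\pi)\approx\log\Xi-2\sum_\sigma f_\sigma\log H_\sigma .
\]
It follows that
\begin{equation}\label{first}
\lambda^{n_S}|\mathcal T|P_0\ge e^{n(\phi-\omega)} .
\end{equation}

The labelling describes a cascade once a few vertices are given help. A \emph{schedule} is a set $R$ of vertices, each with a prescribed stage in $\{0,\dots,m,\infty\}$. In the \emph{staged cascade}, a vertex of $R$ ignores the usual rules and becomes active at the beginning of its stage. The other vertices follow the usual rules, and each stage runs until nothing changes. A seed set is \emph{regular} for the schedule if, after each stage $i\le m$, the fraction of edges with both ends inactive is within $\omega$ of $\ell_i^*$. The value of $\omega$ in this definition is fixed by the next lemma.

\begin{lemma}\label{planted}
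There are a family $\mathcal R$ of at most $e^{\omega n}$ schedules, each with $|R|\le\omega n$, and a set $\mathcal G$ of pairs $(G,\tau)$ with $\QQ(\mathcal G)\to1$, such that:
\begin{enumerate}
\item[(i)] on $\mathcal G$, the seed set $S$ of $\tau$ is regular for some schedule in $\mathcal R$;
\item[(ii)] on $\mathcal G$, the set $S$ becomes contagious after adding at most $\omega n$ seeds;
\item[(iii)] for given $G$ and $S$, at most $e^{\omega n}$ labellings with seed set $S$ satisfy $(G,\tau)\in\mathcal G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $\QQ$ the graph converges locally in probability to a random tree. In this tree each half-edge leads to an independent type, conditioned to carry the conjugate class. Junk appears within a fixed depth $t$ with probability tending to $0$ as $m\to\infty$. We may therefore compute in the tree without junk, and let $t$ grow slowly with $m$.

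\emph{Stage $0$.} Call a half-edge \emph{sending} if its letter is $\cM$ or $\cO_0$. Put $\mathcal C_0=\emptyset$. Let $h\in\mathcal C_{t+1}$ if its vertex is a seed or has at least $\theta$ other half-edges with partners in $\mathcal C_t$. These sets depend only on $G$ and $S$. In the tree they contain only sending half-edges.

Given that $h$ is sending, each other half-edge at its vertex has weight $u_0$ if its partner is sending and weight $b_0$ otherwise. The vertex is either a seed, with weight $\lambda$, or has at least $\theta$ such partners. So $h\in\mathcal C_t$ with probability $\alpha_t/q_0$, where
\[
\alpha_0=0,\qquad \alpha_{t+1}=\bigl(\lambda+B(\alpha_t)\bigr)/B'(q_0).
\]
This map is increasing, strictly convex on $[0,q_0]$ and tangent to the diagonal at $q_0$. Hence $\alpha_t\uparrow q_0$. Thus w.h.p.\ the sending half-edges differ from $\mathcal C_t$ in at most $\omega n$ places. Likewise all but $\omega n$ vertices of stage $0$ are activated by a tree of vertices of stage $0$ without junk.

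\emph{Proof of (i).} The \emph{parent} of a junk-free vertex of stage $j\in\{1,\dots,m\}$ is the vertex reached through its letter $\cI_j$. It also has stage $j$. The cycles of the parent map are disjoint cycles of $G$, so w.h.p.\ there are $o(n)$ of them. Let $R$ contain one vertex of each cycle, all vertices with junk, and the exceptional vertices of stage $0$. Schedule each of them at its own stage. At most $C\delta n$ have a nonzero stage, so there are at most $e^{\omega n}$ schedules of this kind.

By induction, the active vertices after stage $i$ are exactly those of stage at most $i$. Indeed, for $i\ge1$, a vertex of stage $i$ outside $R$ has $\theta-1$ neighbours in earlier stages and a chain of parents leading to $R$. A later vertex outside $R$ is joined to the stages up to $i$ only through letters $\cI_j$ with $j\le i$, and it has fewer than $\theta$ of these. Up to junk, the edges with both ends inactive are those with letters $\cL$ or $\cI_j,\cO_j$ with $j>i$. Now \eqref{freq} and \eqref{lstar} give (i).

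\emph{Proof of (ii).} The set $S\cup R$ activates all vertices of finite stage. Add every vertex as a seed independently with a small probability $\varepsilon$. At a vertex reached through a letter $\cL$, the number of letters $\cI$ is $\mathrm{Bin}(k,q_c)$ conditioned to be below $\theta$. Let $v_t/y_c$ be the probability that this vertex is inactive after $t$ further steps, with that edge removed. Then $v_0\le y_c$, and \eqref{tangent} gives
\[
v_{t+1}=(1-\varepsilon)\Psi_c(v_t)\le(1-\varepsilon)v_t .
\]
So an arbitrarily small fraction of vertices stays inactive. Add these as seeds too, and let $\varepsilon\to0$ slowly with $m$.

\emph{Proof of (iii).} Specify the difference between $\mathcal C_t$ and the sending half-edges. Specify also the full labels of the vertices with junk and of those chosen on the cycles. There are at most $e^{\omega n}$ choices. These data determine stage $0$ and its letters, and the staged cascade then determines all other stages. The stages determine the letters on edges between different stages and within stage $\infty$. Within a stage $j\in\{1,\dots,m\}$, delete the junk edges and the known edges $\cI_j$ entering $R$. What remains is a forest with one vertex of $R$ in each tree, and it is oriented away from $R$.
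\end{proof}

\section{A second cascade on the planted graph}

\begin{proposition}\label{second}
There is $\eta_0>0$, depending only on $K$ and $\theta$, with the following property. Let $\eta<\eta_0$, fix $\tau\in\mathcal T$ and a schedule in $\mathcal R$, and draw $G$ from $\QQ$ given $\tau$. Then a new independent seed set of density $p$ is regular with probability at most $(1+\lambda)^{-n}e^{n(\phi+\omega)}$.
\end{proposition}

From now on ``seed'' refers to the new set, and $\tau$ only supplies the classes. We explore the staged cascade and place the stops at the ends of the stages. Then \eqref{WL} holds with equality at every stop, up to a total error $\omega n$ due to $R$. There are polynomially many arrays $(\ell_{e,i})$, and regularity gives $\langle\ell_{\cdot,i}\rangle=\ell_i^*+O(\omega)$. So it suffices to bound \eqref{master} for one array and one choice of levels. Put
\[
x_{e,i}=y_{e,i}-y_i^*,\qquad X=\max_i\|x_{\cdot,i}\| .
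\]
We shall show that uneven levels gain at most $C\eta X^2$ in the exponent and cost at least $cX^2$. We write $O_2(a)$ for a vector of norm $O(a)$.

\subsection{The gain from uneven levels}

On $\mathcal Z$ we have $z_{e,i}=y_{e,i}y_{\bar e,i}+o(1)$. Summation by parts in \eqref{zl} gives
\[
\chi_e^{-1}=1+\sum_jz_{e,j}(g_{j+1}^2-g_j^2),\qquad
\ell_{e,i}=\chi_e\Bigl[g_{i+1}^2z_{e,i}+\sum_{j>i}z_{e,j}(g_{j+1}^2-g_j^2)\Bigr].
\]
Since $\sum_j|g_{j+1}^2-g_j^2|\le C\eta$,
\begin{equation}\label{lip}
\chi_e=\chi^*+O_2(\eta X+\omega),\qquad \ell_{e,i}-z_{e,i}=\ell_i^*-z_i^*+O_2(\eta X+\omega),
\end{equation}
and $\ell^*_i-z^*_i=O(\eta)$. Both $\chi_e$ and $\chi_ez_{e,i}=\sum_{j>i}g_j^{-2}\Delta\ell_{e,j}$ are affine in $\ell_e$. Their averages are therefore $\chi^*+O(\omega)$ and $\chi^*z_i^*+O(\omega)$. Expanding $\langle(\chi-\chi^*)(z_{\cdot,i}-z_i^*)\rangle$, and then the product $y_{e,i}y_{\bar e,i}$, we find
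\begin{equation}\label{mean}
\langle z_{\cdot,i}\rangle=z_i^*+O(\eta X^2+\omega),\qquad \langle x_{\cdot,i}\rangle=O(X^2+\omega).
\end{equation}

Next, $\hat u_{e,i}=1-g_iy_{e,i}-\sum_{j<i}(g_j-g_{j+1})y_{e,j}$. So the deviations of $\hat u_{\cdot,i}$ and $\hat b_{\cdot,i}$ from their homogeneous values have norm $O(X)$ and average $O(X^2+\omega)$. The $i$th bracket in \eqref{Fv} is $1-r_i$ times a polynomial of bounded degree and coefficients, symmetric in the half-edges. Expand it at the homogeneous point and average over $v$. The linear term involves only the averages of the deviations, and the remainder is $O(X^2)$. Hence
\[
\frac1n\sum_vF_v\le F^*+C\eta X^2+\omega .
\]
Apply Jensen's inequality to both logarithms in \eqref{master}, and use \eqref{hom}. We conclude that \eqref{master} is at most
\begin{equation}\label{gain}
(1+\lambda)^{-n}\exp\bigl(n(\phi+C\eta X^2+\omega)\bigr)\,\widetilde\PP(\mathcal E).
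\end{equation}

\subsection{The cost of uneven levels}

Fix a stop at which $X$ is attained, and drop its index. Put
\[
\xi_e=\ell_e-\widetilde\EE W_e(\by)/N_e\in[-1,1].
\]
On $\mathcal E$ the sum $\sum_e\xi_eW_e(\by)$ exceeds its $\widetilde\PP$-mean by at least $Kn(\|\xi\|^2-\omega)$. It is a sum of independent vertex contributions, whose squared ranges add up to at most $K^2n\|\xi\|^2$. Hoeffding's inequality gives
\begin{equation}\label{hoeff}
\widetilde\PP(\mathcal E)\le\exp\bigl(-2n\|\xi\|^2+\omega n\bigr).
\end{equation}

Write $\EE W_e(\by)/N_e=y_e\Psi_e(\by)$. Thus $\Psi_e$ is the probability that the vertex of a uniform half-edge of class $e$ is not a seed and has fewer than $\theta$ other marks at or above their levels. If all levels equal $y$, it is $\Psi(y)=(1-p)(1-B(1-y))$.

The density of $\widetilde\PP$ at a vertex is $1+O(\eta)$. Replacing the homogeneous levels by the actual ones affects vertex $v$ at stop $j$ with probability at most $\sum_{h\in\partial v}|x_{e(h),j}|$. Stop $j$ enters the density with strength $|\log r_j|$. It follows that $(\widetilde\EE-\EE)W_e(\by)/N_e$ equals its homogeneous value plus $O_2(\eta X)$. That value is $O(\eta)$ and does not depend on $e$. Together with \eqref{lip} this yields
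\begin{equation}\label{fixed}
y_e\bigl(y_{\bar e}-\Psi_e(\by)\bigr)=\gamma_1+\xi_e+O_2(\eta X+\omega),
\end{equation}
where $\gamma_1=O(\eta)$ does not depend on $e$.

Call $\cI_0,\cO_0,\cM,\cL$ the \emph{bulk} classes. Their frequencies are bounded below, and the other classes have total frequency $O(\eta)$.

\begin{lemma}\label{apriori}
For every $\alpha>0$ there is $\alpha'>0$ such that, if $\eta,\omega,\|\xi\|<\alpha'$, the four bulk levels are within $\alpha$ of $y_c$.
\end{lemma}

\begin{proof}
Otherwise take a convergent sequence of counterexamples. In the limit only the bulk classes remain, and $p=\rho_c$. By \eqref{fixed} and \eqref{mean},
\[
y_e\bigl(y_{\bar e}-\Psi_e(\by)\bigr)=0\ \text{ for all $e$},\qquad \sum_e\pi_ey_ey_{\bar e}=y_c^2 .
\]
The set $\mathcal A=\{e:y_ey_{\bar e}>0\}$ is nonempty. Let $y_{\max}$ be the largest level in $\mathcal A$.

If $f\notin\mathcal A$ and $y_f>0$, then $\Psi_f=0$. So every type containing $f$ has at least $\theta$ half-edges of level zero, and contributes nothing to $\Psi_e$ for $e\in\mathcal A$. In every other type all levels are at most $y_{\max}$. Choosing $e\in\mathcal A$ with $y_{\bar e}=y_{\max}$, we get $y_{\max}=\Psi_e(\by)\le\Psi_c(y_{\max})$. By \eqref{tangent}, $y_{\max}=y_c$. The second equation now forces all four levels to equal $y_c$, a contradiction.
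\end{proof}

We shall fix a small $\alpha<y_c/2$ below. If $\|\xi\|\ge\alpha'$, then \eqref{gain} and \eqref{hoeff} prove the required bound for $\eta$ small, because $X\le1$. Assume from now on that $\|\xi\|<\alpha'$.

Equation \eqref{fixed} says little about a pair $\cI_j,\cO_j$ with very small levels. To control such pairs we look at an earlier time. Whenever the bulk levels are at least $y_c/2$, we have for $j\ge1$
\begin{equation}\label{lower}
\Psi_{\cI_j}\ge c_0,\qquad \Psi_{\cO_j}\ge c_1\,y_{\cO_j}^{\,k},
\end{equation}
with constants $c_0,c_1\in(0,1)$. For the first bound, keep only the types whose other letters are all $\cL$. For the second, keep the types whose $\theta-1$ earlier letters are $\cI_0$, and ask that only the letter $\cI_j$ may be hit. Both families have conditional probability bounded below.

Put $\kappa=\frac12c_1(c_0/2)^k$. Call the pair $\cI_j,\cO_j$ with $j\ge1$ \emph{exhausted} if one of its levels is below $\kappa$ at our stop. Let $d$ be the total frequency of the exhausted classes.

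For an exhausted pair, let $\by'$ be the level vector at the first time one of its levels is below $\kappa$. We include these vectors in the union bound. Write $y'_\cI,y'_\cO$ for the two levels of the pair. On $\mathcal Z$ their minimum is $\kappa-o(1)$. By \eqref{WL} both classes satisfy
\[
W_e(\by')\le N_e(y'_\cI y'_\cO+C\eta),
\]
up to the half-edges of $R$. Levels only decrease, so \eqref{lower} applies to $\by'$. There are two cases.
\begin{itemize}
\item If $y'_\cO\le c_0/2$, then $\EE W_{\cI_j}(\by')/N_{\cI_j}\ge c_0y'_\cI\ge y'_\cI y'_\cO+c_0y'_\cI/2$.
\item Otherwise $y'_\cI<\kappa$, and $\EE W_{\cO_j}(\by')/N_{\cO_j}\ge2\kappa y'_\cO\ge y'_\cI y'_\cO+\kappa c_0/2$.
\end{itemize}
So for small $\eta$, one class of each exhausted pair has $W_e(\by')$ below its $\widetilde\PP$-mean by $cN_e$, up to the half-edges of $R$. The sum of these variables has a deficit of at least $n(cd-\omega)$. Its vertex contributions have squared ranges adding up to at most $K^2nd$. Hoeffding's inequality gives $\widetilde\PP(\mathcal E)\le e^{-cnd+\omega n}$. Combining this with \eqref{hoeff},
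\begin{equation}\label{cost}
\widetilde\PP(\mathcal E)\le\exp\bigl(-cn(\|\xi\|^2+d)+\omega n\bigr).
\end{equation}

\subsection{Stability of the homogeneous solution}

It remains to bound $X^2$ by $\|\xi\|^2+d$. In the bulk classes and in the pairs that are not exhausted, the levels are bounded below. Dividing \eqref{fixed} by $y_e$ gives, for these classes,
\begin{equation}\label{linear}
x_{\bar e}=\Psi_e(\by)-\Psi(y^*)+\gamma+\zeta_e,\qquad \|\zeta\|\le C(\|\xi\|+\eta X+\omega).
\end{equation}
Here $\gamma=\gamma_1/y^*-y^*+\Psi(y^*)$ does not depend on $e$.

\emph{Bulk classes.} Let $\pi^0$ be the bulk frequencies at $\eta=0$. Let $\Pi(\bar e,f)$ be the probability, at $\eta=0$, that the second half-edge of a vertex has class $f$ given that the first has class $e$. This Markov matrix preserves $\pi^0$. It is irreducible, since it allows the transitions $\cL\to\cI_0\to\cM\to\cO_0\to\cL$.

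By Cauchy--Schwarz, the other classes affect a bulk $\Psi_e$, and the average $\langle x\rangle$, by $O(\sqrt\eta X)$. Moreover $\Psi'(y^*)=1+O(\eta)$, and each bulk $|x_e|$ is $O(X)$. Taylor expansion in \eqref{linear}, together with \eqref{mean}, shows that both
\[
x-\Pi x-\gamma\mathbf 1\qquad\text{and}\qquad\pi^0\cdot x
\]
are $O(X^2+\sqrt\eta X+\|\xi\|+\omega)$. The linear map from $(x,\gamma)$ to these quantities is injective. Indeed, if both vanish, averaging with $\pi^0$ gives $\gamma=0$, irreducibility makes $x$ constant, and the constant is zero. Hence
\begin{equation}\label{bulk}
|\gamma|+\max_{e\ \mathrm{bulk}}|x_e|\le C\bigl(X^2+\sqrt\eta X+\|\xi\|+\omega\bigr).
\end{equation}

\emph{Thin classes.} Let $n(e,f)$ be the mean number of other half-edges of class $f$ at the vertex of a half-edge of class $e$. A vertex counted in $\Psi_e$ must not be a seed, so
\[
|\Psi_e(\by)-\Psi(y^*)|\le(1-p)\sum_fn(e,f)|x_f| .
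\]
Fix $j\ge1$. The list of types gives $n(\cO_j,\cI_j)\le1$ and $n(\cO_j,\cO_j)\le K$. A letter $\cI_j$ lies on a vertex of stage $j$ with probability
\[
V(u_{j-1},b_j)/\Gamma_{\cI_j}=(1+O(\delta))/(K-\theta),
\]
so $n(\cI_j,\cO_j)\le1+C\delta$. All other coefficients with $e\in\{\cI_j,\cO_j\}$ satisfy $n(e,f)\le C\pi_f$. This is clear for bulk classes and junk. For $f\in\{\cI_t,\cO_t\}$ with $t\ge1$, it holds because the weight of the other letters contains a factor $a_t\le C\pi_f$.

If the pair is not exhausted, \eqref{linear} therefore gives
\begin{align*}
|x_{\cO_j}|&\le(1-p)(1+C\delta)|x_{\cO_j}|+CX+|\gamma|+|\zeta_{\cI_j}|,\\
|x_{\cI_j}|&\le(1-p)|x_{\cI_j}|+K|x_{\cO_j}|+CX+|\gamma|+|\zeta_{\cO_j}| .
\end{align*}
Since $p$ is bounded below, these inequalities can be solved one after the other, with constants independent of $m$. Now square and sum over $j$. The thin classes have total frequency $O(\eta)$, so those not exhausted contribute at most $C\eta(X^2+\gamma^2)+C\|\zeta\|^2$ to $X^2$. Exhausted classes and junk contribute at most $d+C\delta$. With \eqref{bulk} we reach
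\[
X\le C\bigl(X^2+\sqrt\eta X+\|\xi\|+\sqrt d+\omega\bigr).
\]

Lemma \ref{apriori} gives $X\le\alpha+C\sqrt\eta$. Choose $\alpha$, and then $\eta_0$, small enough to absorb the first two terms on the right. Then
\[
X^2\le C(\|\xi\|^2+d)+\omega .
\]
After decreasing $\eta_0$ once more, the cost \eqref{cost} cancels the gain $C\eta X^2$ in \eqref{gain}. This proves Proposition \ref{second}.\qed

\section{From the planted graph to the random graph}

\subsection{The free entropy and the entropy}

Let $Z^*(G)$ be the sum of $\lambda^{|S|}$ over the seed sets of labellings $\tau$ with $(G,\tau)\in\mathcal G$, each set counted once. A compatible pair has probability $\QQ(G,\tau)=\PP(G)/(|\mathcal T|P_0)$. By \eqref{first} and Lemma \ref{planted}(iii),
\begin{equation}\label{density}
\sum_{\tau:(G,\tau)\in\mathcal G}\QQ(G,\tau)\le\PP(G)\,Z^*(G)\,e^{-n(\phi-\omega)} .
\end{equation}
Lemma \ref{planted}(ii) gives $Z^*\le e^{\omega n}Z$, because a set has at most $e^{\omega n}$ subsets obtained by deleting a vanishing fraction of the $n$ vertices. Summing \eqref{density} over $G$ yields $\EE Z\ge e^{n(\phi-\omega)}$. Together with \eqref{annealed}, this proves Theorem \ref{main}(a).

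Now let $\eta<\eta_0$. Lemma \ref{planted}(i) and Proposition \ref{second} give $\EE_\QQ Z^*\le e^{n(\phi+\omega)}$. Fix one value of $\omega$ for which this bound, \eqref{density} and $Z^*\le e^{\omega n}Z$ all hold. By Markov's inequality and \eqref{density}, the event
\[
\mathcal G\cap\bigl\{e^{n(\phi-2\omega)}\le Z^*\le e^{n(\phi+2\omega)}\bigr\}
\]
has $\QQ$-probability tending to one. Applying \eqref{density} on this event shows that
\begin{equation}\label{notrare}
\PP\bigl(Z\ge e^{n(\phi-3\omega)}\bigr)\ge\tfrac12e^{-3\omega n}.
\end{equation}

If two edges are switched, a contagious set remains contagious once their endpoints are added to it. So a switching changes $\log Z$ by at most $4\log(1+1/\lambda)$. For a function with bounded changes under switchings, the martingale inequality of \cite[Theorem 2.19]{W} gives
\[
\PP\bigl(|\log Z-\EE\log Z|\ge tn\bigr)\le2e^{-ct^2n}.
\]
Comparing with \eqref{notrare}, we get $\frac1n\EE\log Z\ge\phi-3\omega-C\sqrt\omega$ for large $n$. Letting $m\to\infty$, and using (a) with Jensen's inequality, proves (b).

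For (c), differentiate \eqref{formula} using $d\lambda/dq_0=q_0B''(q_0)$. This gives
\[
\frac{d\phi}{d\log\lambda}=\rho,\qquad
\frac{d\log\rho}{d\log\lambda}=1+\frac1{k-1}\Bigl(2\rho-\frac{K\lambda}{q_0B'(q_0)}\Bigr).
\]
By (a), $\phi$ is convex in $\log\lambda$, and it is analytic. The function $\rho$ is not constant, since otherwise $B(q)/(qB'(q))$ would be constant. So $\rho$ is strictly increasing. At $\lambda_c$ we have $\Xi=w(q_c)^2$, whence $\phi=\log(1+\lambda_c)$ and $\rho=\rho_c$.

The upper bound in (c) follows from $\mathcal N(j)\le Z(\lambda)\lambda^{-j}$. For the lower bound take $\lambda_*<\lambda'<\lambda$ and $\rho'=\rho(\lambda')$. Apply (b) at fugacities near $\lambda'$. As $\phi$ is differentiable, the sets of size $(\rho'+o(1))n$ carry almost all of $Z(\lambda')$, so there are $e^{ns(\rho')+o(n)}$ of them. Enlarge each to size $\lfloor\rho n\rfloor$. The results are contagious, and each arises in at most $\binom n{(\rho-\rho')n+o(n)}$ ways. Letting $\lambda'\uparrow\lambda$ proves (c).\qed

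\subsection{Finite revenue and finite time}

We prove Corollary \ref{horizon}. A seed set not counted in $Z'$ leaves at least $\ell_m^*n-1$ vertices inactive for ever. Hence
\[
Z_T(\lambda,\epsilon)\le Z'+(1+\lambda)^ne^{-\epsilon(\ell^*_mn-1)} .
\]
As $\lambda\uparrow\lambda_c$ we have $\ell_m^*\to y_c^2$, uniformly in $m$, and $\log(1+\lambda)-\phi(\lambda)\to0$. For $\lambda$ close enough to $\lambda_c$, the upper bound therefore follows from \eqref{annealed} and Markov's inequality.

For the lower bound we make every contagious set fast. We use a standard consequence of the first moment method. For each $\varepsilon>0$ there is $\varepsilon'>0$ such that w.h.p.\ every set of $j\le\varepsilon'n$ vertices spans at most $(1+\varepsilon)j$ edges.

Given a contagious set, order the vertices by activation time and cut the order into blocks of at most $\varepsilon'n$ vertices, using at most $2/\varepsilon'$ blocks. Consider a component of a block with $j>1/\varepsilon$ vertices. At most $2\varepsilon j$ of its edges lie outside a rooted spanning tree. Make an endpoint of each such edge a seed. Make seeds also of the smallest class of depths modulo $\lceil1/\varepsilon\rceil$ in that tree.

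This adds at most $3\varepsilon n$ seeds in total. The remaining vertices of each block form components of size bounded in terms of $K$ and $\varepsilon$. Once the earlier blocks are active, such a component activates in a number of steps at most its size. The whole graph is thus active by a time $T_0(\varepsilon)$ that does not depend on $n$. So for $T\ge T_0$,
\[
Z_T(\lambda,\epsilon)\ge Z(\lambda)\,e^{-Cn\varepsilon\log(1/\varepsilon)},
\]
and Theorem \ref{main}(b) completes the proof.\qed

\subsection{The remaining range of densities}

The smallness of $\rho_c-\rho$ enters Theorem \ref{main} only through Proposition \ref{second}. Any proof of that proposition at a smaller fugacity would extend the theorem to it. Our constant $\eta_0$ comes partly from a compactness argument and is not explicit. Near the minimum density of seeds, replica symmetry breaking is expected in general \cite{GS}. Locating the point at which \eqref{formula} ceases to describe a typical graph remains open.

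\end{document}
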